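\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\def\bA{\mathbb{A}}\def\bE{\mathbb{E}}\def\bN{\mathbb{N}}\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}\def\bS{\mathbb{S}}\def\bZ{\mathbb{Z}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}\def\cW{\mathcal{W}}\def\cZ{\mathcal{Z}}
\def\Esh{\mathfrak{E}_{N,\mathrm{shyp}}}
\def\SP{\mathrm{SP}^1_{\mathrm{shyp}}(\Sigma_N\times\bS^1)}
\def\Mz{\cM_{\mathrm{erg},0}}
\def\eps{\varepsilon}

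\title[Universality of zero exponent measures]{Bernoulli property and universality of zero exponent measures for elliptic matrix cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an elliptic $\mathrm{SL}(2,\bR)$ cocycle in the open and dense class of D\'iaz, Gelfert, and Rams, and let $h_0$ be the supremum of the entropies of its ergodic measures with zero Lyapunov exponent. We prove that every aperiodic ergodic automorphism of entropy less than $h_0$ is isomorphic to such a measure. These measures form a $\bar d$-path-connected set. It has a dense, $\bar d$-path-connected subset of measures isomorphic to Bernoulli shifts, whose entropies fill $(0,h_0)$. The entropy range is optimal: we construct cocycles in this class for which $h_0$ is not attained. We obtain the same results for nonhyperbolic step skew products with $C^1$ circle fiber maps.
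\end{abstract}

\maketitle

\section{Introduction}

A tuple $\bA=(A_1,\ldots,A_N)\in\mathrm{SL}(2,\bR)^N$, $N\ge2$, generates a cocycle over the shift $\sigma$ on $\Sigma_N=\{1,\ldots,N\}^\bZ$. The \emph{top Lyapunov exponent} of an ergodic measure $\nu$ is
\[
\lambda_1(\bA,\nu)=\lim_{n\to\infty}\frac1n\int\log\|A_{\xi_{n-1}}\cdots A_{\xi_0}\|\,d\nu(\xi).
\]
We identify invariant measures of the one-sided shift with their natural extensions. For strongly irreducible and proximal $\bA$, Furstenberg \cite{Fur} proved that $\lambda_1(\bA,\nu)>0$ whenever $\nu$ is a nondegenerate i.i.d.\ measure. There are versions for Markov measures \cite{Vir,Gol}. It is natural to ask which ergodic properties of $\nu$ are compatible with a vanishing exponent. We show that for typical elliptic cocycles no isomorphism invariant of an aperiodic system is an obstruction, as long as its entropy is below the obvious threshold.

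A cocycle is \emph{elliptic} if its semigroup contains a matrix with trace in $(-2,2)$. We work in the class $\Esh$ of \emph{elliptic cocycles with some hyperbolicity} from \cite{DGR19}. It is open and dense among the elliptic cocycles, its members satisfy Furstenberg's hypotheses, and it contains every tuple that includes a hyperbolic matrix and an irrational rotation. Denote by $\Mz(\bA)$ the set of ergodic measures with $\lambda_1(\bA,\nu)=0$, and put
\[
h_0(\bA)=\sup\{h(\sigma,\nu)\colon\nu\in\Mz(\bA)\}.
\]
For $\bA\in\Esh$ one has $0<h_0(\bA)<\log N$, see \cite{DGR22}.

The closest earlier result is due to D\'iaz, Gelfert, and Rams \cite{DGR23}. For each $\eps>0$ they find an $\bar f$-path-connected set of \emph{loosely} Bernoulli measures in $\Mz(\bA)$ whose entropies cover $[0,h_0(\bA)-\eps]$. They also show that loosely Bernoulli measures are \emph{weak$\ast$ and entropy-dense} in $\Mz(\bA)$, that is, they approximate each of its elements in both senses at once. Our first theorem replaces the loosely Bernoulli property by the Bernoulli property, replaces $\bar f$ by Ornstein's stronger distance $\bar d$, and removes $\eps$.

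\begin{mtheo}\label{thmA}
Let $N\ge2$ and $\bA\in\Esh$. Then $\Mz(\bA)$ is $\bar d$-path-connected. It has $\bar d$-path-connected subsets $\cN\subset\cN'$ such that
\begin{enumerate}
\item every measure in $\cN$ is isomorphic to a Bernoulli shift, and the entropies of these measures cover $(0,h_0(\bA))$;
\item $\cN$ is weak$\ast$ and entropy-dense in $\Mz(\bA)$;
\item every measure in $\cN'$ is loosely Bernoulli, and the entropies of these measures cover $[0,h_0(\bA))$.
\end{enumerate}
\end{mtheo}

The existence of Bernoulli examples is a special case of the following analogue of Krieger's generator theorem.

\begin{mtheo}\label{thmB}
Let $N\ge2$ and $\bA\in\Esh$. Every aperiodic ergodic automorphism of a standard probability space with entropy less than $h_0(\bA)$ is isomorphic to $(\Sigma_N,\sigma,\nu)$ for some $\nu\in\Mz(\bA)$.
\end{mtheo}

The value $h_0(\bA)$ cannot be added to the entropy range in either theorem.

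\begin{mtheo}\label{thmC}
For every sufficiently large $N$ there is $\bA\in\Esh$ such that $h_0(\bA)=\log(N-1)$, while $h(\sigma,\nu)<\log(N-1)$ for all $\nu\in\Mz(\bA)$.
\end{mtheo}

For these cocycles, an aperiodic ergodic automorphism has a zero exponent model if and only if its entropy is less than $h_0(\bA)$. The tuples consist of one rotation and of repeated copies of six diagonal matrices.

We add two complements. The supremum $h_0(\bA)$ \emph{is} attained if $\bA$ is closed under inversion (Proposition \ref{prosym}), so what happens at the endpoint depends on the cocycle. We do not know which case is typical. Moreover, for almost every $\bA$, no nonatomic \emph{weak} Bernoulli measure has zero exponent (Proposition \ref{proWB}). Thus Furstenberg's conclusion typically holds for weak Bernoulli processes, and by Theorem \ref{thmA} it fails for very weak Bernoulli ones.

Theorems \ref{thmA} and \ref{thmB} follow from results on step skew products
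\begin{equation}\label{eqF}
F\colon\Sigma_N\times\bS^1\to\Sigma_N\times\bS^1,\qquad F(\xi,x)=(\sigma\xi,f_{\xi_0}(x)),
\end{equation}
where $f_1,\ldots,f_N$ are $C^1$ circle diffeomorphisms. We consider the class $\SP$ of \cite{DGR17}, recalled in Section \ref{secshadow}. Let $\Mz(F)$ be the set of ergodic measures $\mu$ whose \emph{fiber exponent} $\chi(\mu)=\int\log|f_{\xi_0}'(x)|\,d\mu$ vanishes, and let $h_0(F)$ be the supremum of their entropies. This number is positive \cite{DGR22}. The projection $\pi(\xi,x)=\xi$ preserves the entropy of invariant measures \cite{LW}.

\begin{mtheo}\label{thmD}
Let $F\in\SP$, and let $\cU$ be a weak$\ast$ neighborhood of some $\mu\in\Mz(F)$. There is $\eps>0$ with the following property. For every aperiodic ergodic automorphism $T$ with
\[
h(T)<\min\{h_0(F),h(F,\mu)+\eps\}
\]
there is $\mu'\in\cU\cap\Mz(F)$ such that both $(F,\mu')$ and $(\sigma,\pi_\ast\mu')$ are isomorphic to $T$.
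\end{mtheo}

Call a set of $F$-ergodic measures \emph{strongly path-connected} if any two of its elements are joined within it by a weak$\ast$ continuous path whose projection to $\Sigma_N$ is $\bar d$-continuous. Entropy is continuous along such paths.

\begin{mtheo}\label{thmE}
Let $F\in\SP$. Then $\Mz(F)$ is strongly path-connected. So is the set $\cM$ of all its elements that are isomorphic to Bernoulli shifts. The set $\cM$ is weak$\ast$ and entropy-dense in $\Mz(F)$, and its entropies cover $(0,h_0(F))$. It lies in a strongly path-connected set $\cM'\subset\Mz(F)$ of loosely Bernoulli measures whose entropies cover $[0,h_0(F))$.
\end{mtheo}

Nonhyperbolic ergodic measures for such skew products were obtained in \cite{GIKN} as limits of periodic orbits. Positive entropy was reached in \cite{BBD}, and almost maximal entropy in \cite{DGR22}. More recently, D\'iaz, Gelfert, Rams, and Zhang \cite{DGRZ} constructed paths of nonhyperbolic measures, with entropies from zero to almost the supremum, for partially hyperbolic diffeomorphisms. We do not treat that setting here.

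From \cite{GIKN,DGR22,DGR23} we take the idea of correcting the exponent by short tails at infinitely many scales. In those papers the tails are inserted. This changes time and leads to the $\bar f$-distance. Here they overwrite existing symbols, at places chosen by Rokhlin towers of a fixed automorphism. All the measures obtained are then factors of this automorphism. To turn a factor into an isomorphic copy we use successive approximations in the tradition of Ornstein \cite{Orn} and Burton and Rothstein \cite{BR}, together with Shannon's random coding. For universality under specification-type hypotheses, with no constraint on exponents, see \cite{QS,CM}. Theorem \ref{thmC} uses Ledrappier's invariance principle \cite{Led} and an exclusion of rotation angles in the spirit of \cite{FK,AR}. The use of an abelian group of large rank in its proof was suggested by Cartwright's random walks on free products \cite{Car}.

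Section \ref{secprel} contains the ergodic preliminaries. Section \ref{secshadow} proves a measurable shadowing property, and Section \ref{seccoding} derives connectedness and coding results from it. Theorems \ref{thmD} and \ref{thmE} are proved in Section \ref{secDE}, Theorems \ref{thmA} and \ref{thmB} in Section \ref{secAB}, and Theorem \ref{thmC} in Section \ref{secC}.

\section{Bernoulli automorphisms and labelings}\label{secprel}

\subsection{Classical facts}

The distance $\bar d(\nu,\nu')$ of two invariant measures on $\Sigma_N$ is the infimum, over their joinings, of the probability that the zeroth symbols differ. It dominates $\bar f$, and entropy is uniformly $\bar d$-continuous on ergodic measures \cite{Shi}. We count the one-point system among the Bernoulli shifts. We use the following facts.
\begin{itemize}
\item Up to isomorphism, the factors of a Bernoulli shift of entropy $h$ are exactly the Bernoulli shifts of entropy at most $h$, see \cite{Orn}.
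\item Bernoulli shifts are loosely Bernoulli, and the latter property passes to towers, factors, and $\bar f$-limits of processes \cite{ORW}.
\item An ergodic automorphism of finite entropy has a finite generator \cite{Kri}.
\end{itemize}

\subsection{Labelings}

Fix $F$ as in \eqref{eqF} and an aperiodic ergodic automorphism $(X,T,m)$ of a standard probability space. Let $d$ be the distance on $\bS^1=\bR/\bZ$.

\begin{definition}[Labelings]
A \emph{labeling} is a measurable map $\psi=(a,x)\colon X\to\{1,\ldots,N\}\times\bS^1$, considered modulo null sets. It is \emph{exact} if $x(T\omega)=f_{a(\omega)}(x(\omega))$ almost everywhere. Put
\[
\chi(\psi)=\int\log|f_a'(x)|\,dm,\qquad
D(\psi,\psi')=\int\max\{\mathbf 1_{a\ne a'},d(x,x')\}\,dm,
\]
and let $\cZ=\cZ(X)$ be the set of exact labelings with $\chi(\psi)=0$.
\end{definition}

The metric $D$ is complete and $\cZ$ is closed. Let $\mu_\psi$ be the distribution of
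\[
\omega\mapsto\big((a(T^j\omega))_{j\in\bZ},x(\omega)\big),
\]
and let $h(\psi)=h(\sigma,\pi_\ast\mu_\psi)\le h(T)$. The measures $\mu_\phi$ with $\phi\in\cZ$ are exactly the elements of $\Mz(F)$ that are factors of $T$. We have
\begin{equation}\label{eqdbar}
\bar d(\pi_\ast\mu_\psi,\pi_\ast\mu_{\psi'})\le D(\psi,\psi').
\end{equation}
Hence $h(\psi)$ is uniformly continuous in $\psi$. The same holds for $\mu_\psi$ in the weak$\ast$ topology, as one sees by testing against Lipschitz functions of $x$ and of finitely many symbols. Neither modulus of continuity depends on $X$.

\subsection{Blocks}

The \emph{$k$-name} of $\omega$ with respect to a map or a partition is the list of its values at $\omega,\ldots,T^{k-1}\omega$. A \emph{$k$-base} is a set $B$ of positive measure whose first return times belong to $\{k,k+1\}$. It cuts almost every orbit into \emph{blocks}, each starting at a visit to $B$. Note that $m(B)\le1/k$.

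\begin{lemma}\label{lembase}
For every measurable set $G$ and every $k$ there is a $k$-base $B$ with $m(B\setminus G)\le m(X\setminus G)/k$.
\end{lemma}

\begin{proof}
Some $k$-base $B_0$ exists by Alpern's multiple tower theorem \cite{Alp}. The sets $T^jB_0$, $0\le j<k$, are disjoint $k$-bases, so one of them works.
\end{proof}

Below, $o(\cdot)$ refers to $k\to\infty$ and is uniform over the blocks or words under consideration. By \emph{most blocks} we mean all blocks outside a family whose union has measure $o(1)$. By Lemma \ref{lembase}, a property of probability $1-o(1)$ holds at the initial point of most blocks of a suitable $k$-base.

\section{Measurable shadowing for circle diffeomorphisms}\label{secshadow}

For a word $w=(w_0,\ldots,w_{n-1})$ and $0\le j\le n=|w|$, write
\[
f_w^j=f_{w_{j-1}}\circ\cdots\circ f_{w_0},\qquad f_w=f_w^n,\qquad S_j(w,y)=\log|(f_w^j)'(y)|.
\]
The \emph{segment} $(w,y)$ is the list of labels $(w_j,f_w^j(y))$, $0\le j<n$. Let $I(y,r)$ be the closed $r$-neighborhood of $y\in\bS^1$.

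\subsection{The class $\SP$}

A map $F$ belongs to $\SP$ if it is transitive and there are a closed nontrivial interval $J$ and constants $K_1,\ldots,K_5>0$ with the following properties.

\smallskip\noindent\textbf{Acc.} For every $x$ there are words $v,w$ with $f_v(x)\in\interior J$ and $x\in f_w(\interior J)$.

\smallskip\noindent\textbf{CEC$+$.} For every interval $I$ that meets $J$ and has length $0<|I|<K_1$ there is a word $w$ with $|w|\le K_2\big|\log|I|\big|+K_3$ such that $f_w(I)$ contains the $K_4$-neighborhood of $J$ and $\log|f_w'|\ge K_5|w|$ on $I$.

\smallskip\noindent\textbf{CEC$-$.} The same holds with $f_w^{-1}$ in place of $f_w$.

\smallskip
We fix such a map until the end of Section \ref{secDE}. Let $J'$ be the open middle third of $J$.

\begin{lemma}\label{lemsteer}
There is an integer $K\ge1$ such that for every $y\in\bS^1$:
\begin{enumerate}
\item[(a)] for each $r\in(0,1)$ there is a word $u$ with $|u|\le K(1+|\log r|)$ and $f_u(J)\subset I(y,r)$;
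\item[(b)] there are words $v^\pm$ of length at most $K$ with $\pm\log|f_{v^\pm}'(y)|\ge1$;
\item[(c)] for each $\ell\ge K$ some word of length exactly $\ell$ sends $y$ into $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Finitely many sets $f_w(\interior J)$ cover the circle. So for a small constant $c>0$ there are a word $w$ from a fixed finite list and an interval $I$ of length $cr$, meeting $J$, with $f_w(I)\subset I(y,r)$. Axiom CEC$-$ gives a word $v$ of length $O(1+|\log r|)$ with $f_v(J)\subset I$. Take $u=vw$.

(b) Send $y$ to a point $y'\in J$ and apply CEC$\pm$ to a short interval around $y'$. The two resulting words become arbitrarily long as the interval shrinks. The first expands at $y'$ and the second contracts on all of $J$, both at rate at least $K_5$. Thus we get the strict inequalities at $y$. They persist nearby, and compactness bounds the lengths.

(c) By (a) there is a word $u$ with $f_u(J)\subset J'$. Let $k=|u|\ge1$ and $\Gamma Y=\bigcup_if_i(Y)$. Take $Y$ minimal among the nonempty compact sets with $\Gamma^kY\subset Y$. Then $\Gamma^kY=Y$. The set $\Gamma Y$ is minimal too. Indeed, if $Y'\subset\Gamma Y$ is nonempty and compact and $\Gamma^kY'\subset Y'$, then $\Gamma^{k-1}Y'=Y$ by minimality, so $Y'\supset\Gamma Y$. Therefore the sets $\Gamma^jY$, $0\le j<k$, are pairwise equal or disjoint. Their union is $\bS^1$, because all forward orbits are dense by Acc and (a). Connectedness gives $Y=\bS^1$.

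Consequently every point is sent into $\interior J$ by a word whose length is a multiple of $k$, bounded by compactness. Appending copies of $u$, we reach $J'$ with one common length. For greater lengths, begin with arbitrary letters.
\end{proof}

\subsection{Overwriting a tail}

Choose $L\ge1$ with $\big|\log|f_i'|\big|\le L$ for all $i$, and set $C=K(8KL+7)$. A segment $(w,y)$ of length $n$ is \emph{$(\beta,\eps)$-admissible} if
\[
-\beta n\le S_j(w,y)\le\eps n\qquad\text{for }0\le j\le n.
\]
By a \emph{step towards $\tau$} we mean appending to a segment the word $v^+$ associated to its endpoint if its total logarithmic derivative is below $\tau$, and the word $v^-$ otherwise. A step changes this total by an amount between $1$ and $KL$. Once the total is within $KL$ of $\tau$, it is so after each further step. In particular, steps towards $0$ produce segments of every length with $|S_j|\le2KL$ for all $j$.

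\begin{lemma}\label{lemglue}
Let $0<\eps\le\beta<1/C$, let $n$ be sufficiently large, and put $r=e^{-3\eps n}$ and $n'=\lfloor(1-C\beta)n\rfloor$. For every $(\beta,\eps)$-admissible segment $(w,y)$ of length $n$, every $y'\in\bS^1$, and $\ell\in\{n,n+1\}$, there is a word $w'$ of length $\ell$, with the same first $n'$ letters as $w$, such that for all $z\in I(y,r)$:
\begin{enumerate}
\item $d(f_{w'}^j(z),f_w^j(y))\le e^{-\eps n}$ for $0\le j\le n'$;
\item $f_{w'}(z)\in I(y',r)$;
\item $-C\eps n\le\log|f_{w'}'(z)|\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ with $f_u(J)\subset I(y',r)$ and $|u|\le4K\eps n$, and reserve the last $|u|$ places for it. Put $\tau=-(4KL+1)\eps n$. Starting at $y$, follow the first $n'$ letters of $w$. At this time the logarithmic derivative is within $(4KL+2)\beta n$ of $\tau$. Now make steps towards $\tau$ as long as at least $2K$ places are free. The number of steps is at least
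\[
(C\beta n-4K\eps n-2K)/K\ge(8KL+3)\beta n-2,
\]
so we end within $KL$ of $\tau$. Between $K$ and $2K$ places remain. Fill them with a word leading into $J'$. We have built a word $v$ of length $\ell-|u|$ with
\[
f_v(y)\in J',\qquad|S_{|v|}(v,y)-\tau|\le3KL,\qquad\max_jS_j(v,y)\le\eps n+3KL.
\]

We claim that for all $j\le|v|$ and $z\in I(y,r)$,
\[
|S_j(v,z)-S_j(v,y)|\le\eps n/2\quad\text{and}\quad d(f_v^j(z),f_v^j(y))\le e^{-\eps n}.
\]
For large $n$, the second inequality at all times before $j$ implies the first at time $j$, by uniform continuity of the functions $\log|f_i'|$. The first then bounds the distance at time $j$ by $re^{3\eps n/2+3KL}\le e^{-\eps n}$. So the claim follows by induction.

In particular $f_v(I(y,r))\subset J$, and $w'=vu$ satisfies (1) and (2). Finally,
\[
\big|\log|f_{w'}'(z)|-\tau\big|\le3KL+\eps n/2+4KL\eps n,
\]
which gives (3).
\end{proof}

\subsection{Shadowing of labelings}

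\begin{lemma}\label{lemstep}
Let $0<\eps\le\beta<1/C$ and let $n$ be sufficiently large, depending only on $F,\beta,\eps$. Suppose that the $n$-name of a labeling $\psi$ is a $(\beta,\eps)$-admissible segment on a set $G$ with $m(G)\ge1-\eps$. Then there is an exact labeling $\psi'$ with
\[
D(\psi,\psi')\le2C\beta\quad\text{and}\quad-C\eps\le\chi(\psi')\le0.
\]
\end{lemma}

\begin{proof}
Take an $n$-base $B$ with $m(B\setminus G)\le\eps/n$, and let $T_B$ be its first return map. For $\omega\in B\cap G$ let $(w(\omega),y(\omega))$ be the $n$-name of $\omega$. On $B\setminus G$ use one fixed admissible segment instead. Apply Lemma \ref{lemglue} with $y'=y(T_B\omega)$ and with $\ell$ the return time of $\omega$. Let $w'(\omega)$ be the lexicographically first word satisfying its conclusion. This choice is measurable.

The map $g_\omega=f_{w'(\omega)}$ sends $I_\omega=I(y(\omega),r)$ into $I_{T_B\omega}$, with derivative at most $1/e$ in modulus. Hence the nested arcs
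\[
g_{T_B^{-1}\omega}\circ\cdots\circ g_{T_B^{-j}\omega}\big(I_{T_B^{-j}\omega}\big),\qquad j\ge1,
\]
shrink to a point $x'(\omega)\in I_\omega$. It depends measurably on $\omega$, and $g_\omega(x'(\omega))=x'(T_B\omega)$. Label the block of $\omega$ by the segment $(w'(\omega),x'(\omega))$. This defines an exact labeling $\psi'$. Since
\[
\chi(\psi')=\int_B\log|g_\omega'(x'(\omega))|\,dm(\omega),
\]
the bounds on $\chi(\psi')$ follow from item (3). The blocks starting outside $G$ contribute at most $2\eps$ to $D(\psi,\psi')$. The places after the first $n'$ contribute at most $C\beta+2/n$, and the remaining ones at most $e^{-\eps n}$. The sum is at most $2C\beta$.
\end{proof}

\begin{definition}[Neutral sequences]
A sequence of labelings $(\psi_k)_k$ is \emph{neutral} if there are $k$-bases $B_k$ such that, in most blocks, the first $k$ labels of $\psi_k$ consist of at most two consecutive segments, each satisfying $\max_j|S_j|=o(k)$.
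\end{definition}

No matching between the end of one segment and the start of the next is required.

\begin{proposition}[Shadowing]\label{proshadow}\
\begin{enumerate}
\item If $\psi$ is exact and $-\beta/2\le\chi(\psi)\le0$, where $0<\beta<1/C$, then $D(\psi,\cZ)\le4C\beta$.
\item If $(\psi_k)_k$ is neutral, then $D(\psi_k,\cZ)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Birkhoff's theorem, the names of $\psi$ satisfy $\frac1n\max_{j\le n}|S_j-j\chi(\psi)|\to0$ almost everywhere. So Lemma \ref{lemstep} applies with $\eps=\beta/(4C)$. It gives a labeling within $2C\beta$ of $\psi$ that satisfies the hypothesis with $\beta/2$ in place of $\beta$. Iterating, we get a Cauchy sequence whose limit is in $\cZ$ and within $4C\beta$ of $\psi$.

(2) Fix a small $\eps>0$ and let $n=\lfloor\eps k/5\rfloor$. With probability at least $1-2\eps/5-o(1)$, the $n$-name of $\psi_k$ lies inside one of the segments in the definition. For large $k$ it is then $(\eps,\eps)$-admissible. Lemma \ref{lemstep}, followed by (1) with $\beta=2C\eps$, gives $D(\psi_k,\cZ)\le(2C+8C^2)\eps$.
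\end{proof}

\section{The space of zero exponent labelings}\label{seccoding}

\subsection{Connectedness}

\begin{proposition}\label{propath}
The space $(\cZ,D)$ is path-connected.
\end{proposition}

\begin{proof}
Let $\phi_0,\phi_1\in\cZ$ be distinct. Given a $k$-base, let $\psi_k$ agree with $\phi_0$ on the first $\lfloor k/2\rfloor$ places of every block and with $\phi_1$ elsewhere. Apply Birkhoff's theorem to the integrands of $\chi(\phi_0)$, $\chi(\phi_1)$, and $D(\phi_0,\phi_1)$. By Lemma \ref{lembase}, the bases can be chosen so that $(\psi_k)_k$ is neutral and $D(\psi_k,\phi_i)\to D(\phi_0,\phi_1)/2$ for $i=0,1$. Proposition \ref{proshadow} provides $\phi_{1/2}\in\cZ$ with
\[
D(\phi_{1/2},\phi_i)\le\tfrac23D(\phi_0,\phi_1),\qquad i=0,1.
\]
Repeating this, define $\phi_t$ for all dyadic $t\in[0,1]$, with neighbors of generation $j$ at distance at most $(2/3)^j$. These bounds are summable, so $t\mapsto\phi_t$ is uniformly continuous. It extends to $[0,1]$ because $\cZ$ is complete.
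\end{proof}

\subsection{An initial labeling}

For the rest of this section assume that $h=h(T)<\infty$, and fix a finite generator $Q$ of $T$.

Let $\mu\in\Mz(F)$. Birkhoff's theorem for $\mu$ and the Shannon--McMillan theorem for $\pi_\ast\mu$ give sets $\cW_k(\mu)$ of words of length $k$ with
\[
\card\cW_k(\mu)\ge e^{k(h(F,\mu)-o(1))}
\]
and with the following property. To each $b\in\cW_k(\mu)$ is attached a point $(\xi(b),y(b))$ such that $\xi(b)$ begins with $b$, $\max_j|S_j(b,y(b))|=o(k)$, and the empirical measure of the first $k$ iterates of this point is $o(1)$-close to $\mu$. We call $(b,y(b))$ the \emph{segment of $b$}.

\begin{lemma}\label{leminit}
For every $\mu\in\Mz(F)$ there are $\phi_k\in\cZ$ with
\[
\mu_{\phi_k}\to\mu\quad\text{and}\quad h-h(\phi_k)\le c+o(1),\quad\text{where }c=\max\{0,h-h(F,\mu)\}.
\]
\end{lemma}

\begin{proof}
Take a set $\cQ_k$ of at most $e^{k(h+o(1))}$ $k$-names of $Q$ with total measure $1-o(1)$. Take a map $b\colon\cQ_k\to\cW_k(\mu)$ whose fibers have at most $e^{k(c+o(1))}$ elements. Choose a $k$-base $B_k$ such that most blocks begin with a name $q\in\cQ_k$. On each such block let $\psi_k=(a_k,x_k)$ begin with the segment of $b(q)$. Use a fixed label elsewhere.

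This sequence is neutral. Moreover $\mu_{\psi_k}\to\mu$. Indeed, for a continuous function of $x$ and of finitely many symbols, the sum along such a block differs by $O(1)$ from its Birkhoff sum at the point attached to $b(q)$.

Define a finite partition $\mathcal R$ as follows. One atom is $X\setminus B_k$. At a point $\omega\in B_k$ with name $q\in\cQ_k$, it records the rank of $q$ in its fiber of $b$, together with $Q(T^k\omega)$. At the other points of $B_k$, which have measure $o(1/k)$, it records the $(k+1)$-name of $Q$. Then $H(\mathcal R)\le c+o(1)$, and $a_k$ and $\mathcal R$ together generate. Thus $h\le h(\psi_k)+c+o(1)$. Now apply Proposition \ref{proshadow} and the uniform continuity of $\mu_\psi$ and $h(\psi)$.
\end{proof}

\subsection{Codes that survive perturbation}

For $\psi=(a,x)$, let $e(\psi)$ be the infimum of $m(Q\ne\widehat Q)$ over all $\widehat Q$ that are measurable with respect to the process $(a\circ T^j)_{j\in\bZ}$. If $e(\psi)=0$, then $a$ is a generator. Fix $\mu_1\in\Mz(F)$ and assume that $h_1=h(F,\mu_1)>h$.

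\begin{lemma}\label{lemcode}
Let $\phi\in\cZ$ and $\delta\in(0,1/3)$ satisfy $h-h(\phi)<\delta(h_1-h)$. Then there are $s>0$ and $\phi_k\in\cZ$ such that $D(\phi_k,\phi)\le\delta+o(1)$, $h(\phi_k)\to h$, and, uniformly over all labelings $\psi$,
\begin{equation}\label{eqrobust}
e(\psi)\le o(1)+\frac2sD(\psi,\phi_k).
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=(a,x)$, $\ell=\lfloor\delta k\rfloor$, and $\cW=\cW_\ell(\mu_1)$. Let $q(\omega)$ be the $k$-name of $\omega$ for the pair $(Q,a)$. Let $\alpha(q)$ consist of the first $k-\ell$ letters of the $a$-part of $q$. By the Shannon--McMillan theorem, there is a set $\cQ_k$ of names, of total measure $1-o(1)$, on which
\[
m[q]\ge e^{-k(h+o(1))}\quad\text{and}\quad m[\alpha(q)]\le e^{-k((1-\delta)h(\phi)-o(1))}.
\]
So the largest fiber of $\alpha$ in $\cQ_k$ has $M\le e^{k(h-(1-\delta)h(\phi)+o(1))}$ elements. Since
\[
h-(1-\delta)h(\phi)\le h-h(\phi)+\delta h<\delta h_1,
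\]
there is $\gamma>0$ with $M/\card\cW\le e^{-3\gamma k}$ for large $k$. Choose $s>0$ so that a Hamming ball of radius $2sk$ in $\{1,\ldots,N\}^k$ has $V\le e^{\gamma k}$ elements. Choose a $k$-base $B_k$ such that in most blocks the name is in $\cQ_k$ and the segment of $\phi$ satisfies $\max_j|S_j|=o(k)$.

\smallskip\noindent\textbf{The code.}
For all names $q$, draw words $b(q)\in\cW$ independently and uniformly. Define $\psi_k=(a_k,x_k)$ from $\phi$ by overwriting the places $k-\ell,\ldots,k-1$ of the block of each $\omega\in B_k$ with the segment of $b(q(\omega))$. Whatever words are drawn, $(\psi_k)_k$ is neutral and $D(\psi_k,\phi)\le\delta$.

Say that $\omega\in X$ \emph{matches} $q\in\cQ_k$ if its $k$-name for $a_k$ differs from $\alpha(q)b(q)$ in at most $2sk$ places. The match is \emph{false} unless $\omega\in B_k$ and $q=q(\omega)$. Fix $\omega$. We estimate the probability, over the random words, that it has a false match. The first $k$ iterates of $\omega$ meet at most two blocks. Let $q_0,q_1$ be their names, possibly equal.

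First consider $q\notin\{q_0,q_1\}$, and condition on $b(q_0)$ and $b(q_1)$. This fixes the $k$-name of $\omega$ for $a_k$. At most $VM$ names $q\in\cQ_k$ have $\alpha(q)$ within distance $2sk$ of its initial part. Each of them is matched with probability at most $V/\card\cW$.

Next let $q\in\{q_0,q_1\}$, and condition on all words other than $b(q)$. The last $\ell$ of our $k$ places meet at most one overwritten stretch, since these stretches are at least $k-\ell\ge\ell$ apart. If they coincide with such a stretch, then $\omega\in B_k$ and $q=q(\omega)$, so the match is not false. Otherwise there is $t\ne0$ such that, for every $i$, the letter in the $i$th of these $\ell$ places is either fixed or equal to $b(q)_{i+t}$. Then the letterwise difference modulo $N$ between $b(q)$ and these $\ell$ letters determines $b(q)$, by recursion from one end. So at most $V$ values of $b(q)$ give a match.

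Altogether the probability of a false match is at most $(V^2M+2V)/\card\cW\le3e^{-\gamma k}$. By Fubini's theorem, we can fix the words $b(q)$ so that the points with a false match have measure at most $3e^{-\gamma k}$.

\smallskip\noindent\textbf{Decoding.}
Let $\psi=(a',x')$ be any labeling. Given $\omega$, look for a pair $(j,q)$, with $0\le j<k$ and $q\in\cQ_k$, such that the $k$-name of $T^{-j}\omega$ for $a'$ differs from $\alpha(q)b(q)$ in at most $sk$ places. Take the first such pair and let $\widehat Q(\omega)$ be the $Q$-symbol in place $j$ of $q$. If there is no pair, use a fixed symbol. Suppose that
\begin{itemize}
\item $\omega$ is in one of the first $k$ places of a block whose name is in $\cQ_k$;
\item $a'$ and $a_k$ differ at no more than $sk$ of the points $T^i\omega$, $|i|<k$;
\item none of the points $T^{-j}\omega$, $0\le j<k$, has a false match.
\end{itemize}
The first two conditions ensure that a pair exists. The last two ensure that every pair satisfies $q=q(T^{-j}\omega)$. Hence $\widehat Q(\omega)=Q(\omega)$. Using Markov's inequality for the second condition, we obtain
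\[
e(\psi)\le o(1)+\frac2sD(\psi,\psi_k)+3ke^{-\gamma k}.
\]

By Proposition \ref{proshadow} there are $\phi_k\in\cZ$ with $D(\phi_k,\psi_k)\to0$, and \eqref{eqrobust} follows. In particular $e(\phi_k)\to0$, so $h(\phi_k)\to h$ by Fano's inequality.
\end{proof}

\begin{proposition}\label{progen}
Under the hypotheses of Lemma \ref{lemcode}, there is $\phi'\in\cZ$ with $D(\phi,\phi')\le4\delta$ and $e(\phi')=0$.
\end{proposition}

\begin{proof}
Start with $\phi^0=\phi$ and $\delta_0=\delta$. Given $\phi^i\in\cZ$ with $h-h(\phi^i)<\delta_i(h_1-h)$, Lemma \ref{lemcode} provides a number $s_i$ and a sequence in $\cZ$. Put $\delta_{i+1}=\min\{\delta_i/2,2^{-i}s_i\}$. A sufficiently late term $\phi^{i+1}$ of that sequence satisfies
\[
D(\phi^{i+1},\phi^i)\le2\delta_i,\qquad h-h(\phi^{i+1})<\delta_{i+1}(h_1-h),
\]
and $e(\psi)\le2^{-i}+2D(\psi,\phi^{i+1})/s_i$ for all $\psi$. The limit $\phi'\in\cZ$ of $(\phi^i)_i$ satisfies $D(\phi',\phi^i)\le4\delta_i$. Therefore $e(\phi')\le9\cdot2^{-i}$ for every $i$.
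\end{proof}

\section{Proofs of Theorems \ref{thmD} and \ref{thmE}}\label{secDE}

\subsection{Proof of Theorem \ref{thmD}}

Choose a neighborhood $\cU'$ of $\mu$ and $\delta\in(0,1/3)$ such that $\mu_\phi\in\cU'$ and $D(\phi,\phi')\le4\delta$ imply $\mu_{\phi'}\in\cU$. This choice does not depend on $X$.

If $h(F,\mu)=h_0(F)$, take $\mu_1=\mu$ and $\eps=1$. Otherwise take $\mu_1\in\Mz(F)$ with entropy $h_1>h(F,\mu)$, and let $\eps=\delta(h_1-h(F,\mu))/2$. In both cases the hypothesis on $h=h(T)$ gives
\[
\max\{0,h-h(F,\mu)\}<\delta\big(h(F,\mu_1)-h\big).
\]
So Lemma \ref{leminit} provides $\phi\in\cZ$, with $\mu_\phi\in\cU'$, to which Proposition \ref{progen} applies. The resulting measure $\mu'=\mu_{\phi'}$ is in $\cU\cap\Mz(F)$. Since $e(\phi')=0$, the composition of the factor maps $X\to\Sigma_N\times\bS^1\to\Sigma_N$ is an isomorphism. Hence so is each of them.\qed

\subsection{Proof of Theorem \ref{thmE}}

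By Proposition \ref{propath} and \eqref{eqdbar}, the set
\[
\cM(X)=\{\mu_\phi\colon\phi\in\cZ(X)\}
\]
is strongly path-connected for every aperiodic ergodic $X$. Any two measures in $\Mz(F)$ belong to $\cM(X)$ when $X$ is an ergodic joining of both with an irrational rotation. This proves the first assertion.

Let $X_0$ be the Bernoulli shift of entropy $\log N$. As $F$ has no measure of larger entropy, $\cM=\cM(X_0)$. Theorem \ref{thmD}, applied to Bernoulli shifts and to measures $\mu$ of almost maximal entropy, shows that the entropies in $\cM$ cover $(0,h_0(F))$. For density, apply it to an arbitrary $\mu$ and to Bernoulli shifts whose entropies lie in $(0,h_0(F))$ and tend to $h(F,\mu)$.

Let $X_1$ be the product of $X_0$ with the dyadic odometer, and put $\cM'=\cM(X_1)\supset\cM$. Every finite-valued process on $X_1$ is a $\bar d$-limit of processes on the systems $X_0\times\bZ/2^j\bZ$, which are towers over Bernoulli shifts. So $X_1$ and its factors are loosely Bernoulli. By Theorem \ref{thmD}, $\cM'$ contains a copy of the odometer, which has zero entropy.\qed

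\section{Matrix cocycles and proofs of Theorems \ref{thmA} and \ref{thmB}}\label{secAB}

Let $F_\bA$ be the skew product whose fiber maps are the actions of $A_1,\ldots,A_N$ on the projective line $\bP^1\simeq\bS^1$. The derivative of $f_i$ in the direction of a unit vector $v$ is $\|A_iv\|^{-2}$. By Oseledets' theorem, every ergodic $\mu$ therefore has $\chi(\mu)=\pm2\lambda_1(\bA,\pi_\ast\mu)$, and every ergodic $\nu$ has an ergodic lift with exponent $-2\lambda_1(\bA,\nu)$. Consequently
\begin{equation}\label{eqproj}
\pi_\ast\Mz(F_\bA)=\Mz(\bA)\quad\text{and}\quad h_0(F_\bA)=h_0(\bA).
\end{equation}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

If $\bA\in\Esh$, then $F_\bA\in\SP$ by \cite[Proposition 11.23]{DGR19}. In view of \eqref{eqproj}, Theorem \ref{thmE} implies Theorem \ref{thmA} with $\cN=\pi_\ast\cM$ and $\cN'=\pi_\ast\cM'$. Theorem \ref{thmD}, applied to any $\mu$ with $h(F_\bA,\mu)>h(T)$, implies Theorem \ref{thmB}.\qed

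\subsection{Two consequences of the invariance principle}

We use the following theorem of Ledrappier \cite{Led}, see also \cite{AV}. The assertion about the past is the one about the future, applied to the inverse cocycle.

\begin{theorem}[Invariance principle]\label{thmIP}
Let $\nu\in\Mz(\bA)$, and let $\mu$ be an $F_\bA$-invariant lift of $\nu$ with fiber measures $(\mu_\xi)_\xi$. Then $\xi\mapsto\mu_\xi$ agrees almost everywhere with a measurable function of $(\xi_j)_{j\ge0}$, and also with a measurable function of $(\xi_j)_{j<0}$.
\end{theorem}

Under $\mu$, the fiber coordinate is thus conditionally independent of the future symbols given the past ones, and vice versa. Recall that $\nu$ is \emph{weak Bernoulli} if the total variation distance between the joint law of $(\xi_j)_{j<0}$ and $(\xi_j)_{j\ge n}$ and the product of their laws tends to $0$.

\begin{proposition}\label{proWB}
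Assume that $A_1,\ldots,A_N$ freely generate a free subgroup of $\mathrm{PSL}(2,\bR)$. Then $\lambda_1(\bA,\nu)>0$ for every nonatomic weak Bernoulli measure $\nu$.
\end{proposition}

The hypothesis holds for almost every $\bA$, as each nontrivial relation defines a proper algebraic subset.

\begin{proof}
Suppose that $\lambda_1(\bA,\nu)=0$ and take a lift $\mu$. By invariance, $\mu_{\sigma^n\xi}$ is one of the $N^n$ measures $(f_w)_\ast\mu_\xi$, $|w|=n$. If the law of $\mu_\xi$ had no atoms, this event would have probability zero for an independent pair with the same marginals. By Theorem \ref{thmIP}, this contradicts the weak Bernoulli property. So $Z=\{\xi\colon\mu_\xi=\rho\}$ has positive measure for some $\rho$.

The stabilizer of $\rho$ in $\mathrm{PSL}(2,\bR)$ is compact or preserves a set of one or two points. It is therefore solvable and meets our free group in a cyclic group. Comparing exponent sums shows that a cyclic subgroup contains at most one positive word of each length. Hence $Z\cap\sigma^{-n}Z$ lies, modulo a null set, in a single cylinder of length $n$. Its measure tends to $\nu(Z)^2>0$, which is impossible for a nonatomic $\nu$.
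\end{proof}

\begin{proposition}\label{prosym}
Let $\bA\in\Esh$ satisfy $A_{\bar\imath}=A_i^{-1}$ for an involution $i\mapsto\bar\imath$ of the alphabet. Then some measure in $\Mz(\bA)$ has entropy $h_0(\bA)$.
\end{proposition}

\begin{proof}
For a law $\eta$ of a pair $(i,x)$, let $\mathcal H(\eta)$ be the conditional entropy of $i$ given $x$. It is the infimum of $-\int\log p(i|x)\,d\eta$ over positive continuous probability kernels $p$, so it is concave and upper semicontinuous. Consider the involution $\kappa(i,x)=(\bar\imath,f_i(x))$. If $\eta$ is the law of $(\xi_0,x)$ under some $\mu\in\Mz(F_\bA)$, then Theorem \ref{thmIP} gives
\[
\mathcal H(\eta)\ge H(\xi_0\mid x,(\xi_j)_{j<0})=h(F_\bA,\mu),\qquad
\mathcal H(\kappa_\ast\eta)\ge H(\xi_0\mid f_{\xi_0}(x),(\xi_j)_{j>0})=h(F_\bA,\mu).
\]
Taking a limit of the laws $(\eta+\kappa_\ast\eta)/2$, we get a $\kappa$-invariant law $\eta_0$ with $\mathcal H(\eta_0)\ge h_0(\bA)$.

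Under $\eta_0$ the points $x$ and $f_i(x)$ have the same law. So there is a stationary Markov chain $x_{n+1}=f_{\xi_n}(x_n)$ in which $\xi_n$ is drawn from $\eta_0(\cdot\mid x_n)$. It defines an $F_\bA$-invariant measure of entropy at least $\mathcal H(\eta_0)$. By the Markov property, every invariant set is of the form $\{x_0\in E\}$, with $\mathbf 1_E(x_0)=\mathbf 1_E(x_1)$ almost surely. Since $\kappa$ reverses the sign of $\log|f_i'(x)|$, this function has integral zero over each invariant set. Thus almost all ergodic components have zero exponent, and some of them have entropy at least $h_0(\bA)$.
\end{proof}

\section{A cocycle without a maximal measure: proof of Theorem \ref{thmC}}\label{secC}

Write $\Delta(\tau)=\operatorname{diag}(e^\tau,e^{-\tau})$, let $R_\theta$ be the rotation by $\theta$, and let $|v|$ be the $\ell^1$-norm of $v\in\bZ^6$. By the Borel--Cantelli lemma we can fix $t\in[1,2]^6$ and $c_0>0$ with
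\begin{equation}\label{eqdio}
|\langle t,v\rangle|\ge c_0|v|^{-6}\qquad\text{for all }v\in\bZ^6\setminus\{0\}.
\end{equation}
Our cocycle will have $A_N=R_\theta$. The other $N-1$ matrices will be $\Delta(t_1),\ldots,\Delta(t_6)$, with multiplicities that differ by at most one.

We choose $\theta$ so that some short products nearly interchange the coordinate axes, although products with very few rotations never do. The first property gives zero exponent measures of entropy close to $\log(N-1)$. The second shows that each use of the rotation costs a definite amount of entropy. No constant in Section \ref{ssangle} depends on $N$.

\subsection{Choice of the angle}\label{ssangle}

For $j\in\bN$, let $\cP_j$ be the set of formal products
\[
P=R_\theta\,\Delta(\langle t,v_{k-1}\rangle)\,R_\theta\cdots R_\theta\,\Delta(\langle t,v_1\rangle)\,R_\theta
\]
with $1\le k\le j^3$ rotations and with $v_i\in\bN_0^6$, $|v_i|\le2^j$. A \emph{test product of order $j$} is a product of one of the forms
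\[
P,\qquad P'\Delta(\langle t,v\rangle)P^{-1},\qquad(P')^{-1}\Delta(\langle t,v\rangle)P,
\]
where $P,P'\in\cP_j$, $v\in\bZ^6$, and $0<|v|\le2^{j+1}$. A line is \emph{$j$-axial} if it is spanned by $(z,1)$ or $(1,z)$ with $|z|\le\exp(-2^{j-1})$.

\begin{lemma}\label{lemexcl}
For large $j$ there is a union $E_j$ of at most $e^{j^5}$ open arcs, of total length at most $\exp(-2^{j/2})$, such that for $\theta\notin E_j$,
\begin{equation}\label{eqstar}
\text{no test product of order $j$ maps a $j$-axial line to a $j$-axial line.}
\end{equation}
\end{lemma}

\begin{proof}
Put $n=2^j$. Let $g$ be a test product with $k\le2j^3$ rotations, and let $\Lambda\ge\|g\|$ be the product of the norms of its diagonal factors. In the unitary basis $e_\pm=(1,\mp\mathrm i)/\sqrt2$ we have
\[
R_\theta e_\pm=e^{\pm\mathrm i\theta}e_\pm,\qquad\Delta(\tau)e_\pm=\cosh\tau\,e_\pm+\sinh\tau\,e_\mp.
\]
Hence each entry of $g$ in the standard basis is a trigonometric polynomial in $\theta$ of degree $k$. Its coefficient of $e^{\mathrm ik\theta}$ has modulus $\frac12\prod\cosh\tau$, taken over the diagonal factors $\Delta(\tau)$ of $P$ and $P'$, times $|\sinh\langle t,v\rangle|$ for the last two forms. By \eqref{eqdio} this is at least a constant times $4^{-j^3}n^{-6}\Lambda$. So it exceeds $e^{-n/8}\Lambda$ for large $j$.

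If $g$ maps a $j$-axial line to a $j$-axial line, then one of its entries has modulus at most $3e^{-n/2}\|g\|<e^{-n/4}\Lambda$. Multiplied by $e^{\mathrm ik\theta}$, this entry is a polynomial of degree at most $4j^3$ in $e^{\mathrm i\theta}$. Factoring it, we see that $e^{\mathrm i\theta}$ is within $\exp(-n/(32j^3))$ of one of its roots. There are $e^{O(j^4)}$ test products of order $j$, and the lemma follows.
\end{proof}

Identify $\bP^1$ with $\bR/\pi\bZ$, the horizontal line being $0$. Fix $\theta_1\in(0,1/e)$ so small that $\Delta(t_1)$ has projective derivative at least $2$ within distance $4\theta_1$ of the vertical line.

\begin{lemma}\label{lemswap}
There is $C_1$ with the following property. For every closed interval $I\subset[\theta_1,2\theta_1]$ of length $e^{-\ell}$ there are a closed subinterval of length $e^{-\ell^2}$ and a formal product $W(\theta)$ of at most $C_1\ell$ factors $R_\theta$ and $\Delta(t_1)$ such that, on the subinterval,
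\begin{equation}\label{eqswap}
|W_{11}(\theta)|\le e^{3C_1\ell-\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $I=[\theta_-,\theta_+]$. A bounded positive power of $R_{\theta_-}$ moves any arc shorter than $2\theta_1$ to within $4\theta_1$ of the vertical. There $\Delta(t_1)$ at least doubles its length. Any other arc is moved over the vertical by a bounded positive power of $R_{\theta_-}$. Viewing $I$ itself as an arc, we find a formal product $W'(\theta)$ of $O(\ell)$ factors such that $W'(\theta_-)I$ contains the vertical.

Let $g_\theta\colon\bR\to\bR$ be the natural lift of the action of $W'(\theta)$. The function $g_\theta(x)$ is continuous and nondecreasing in both variables. Therefore $\{g_\theta(\theta)\colon\theta\in I\}\supset g_{\theta_-}(I)$. So for some $\theta_\ast\in I$ the product $W(\theta)=W'(\theta)R_\theta$ maps the horizontal to the vertical, that is, $W_{11}(\theta_\ast)=0$. The derivative of $W$ has norm at most $C_1\ell e^{2C_1\ell}$. Hence any subinterval of length $e^{-\ell^2}$ containing $\theta_\ast$ works.
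\end{proof}

\begin{proposition}\label{proangle}
There are $\theta$ and $j_0$ such that \eqref{eqstar} holds for all $j\ge j_0$, and such that for arbitrarily large $\ell$ some product $W$ as in Lemma \ref{lemswap} satisfies \eqref{eqswap}.
\end{proposition}

\begin{proof}
Take $j_0$ large. We construct nested closed intervals $I_j$, $j\ge j_0$, of lengths $e^{-\ell_j}$ with $\ell_j\le2^{j/3}$, starting from $[\theta_1,2\theta_1]$. The set $I_j\setminus E_j$ has measure at least $|I_j|/2$ and at most $e^{j^5}+1$ components. So it contains a closed interval $I$ of length $e^{-\ell}$, where $\ell=\ell_j+2j^5\le2^{(j+1)/3}$. If $\ell>2^{j/6}$, put $I_{j+1}=I$. Otherwise let $I_{j+1}$ be the subinterval given by Lemma \ref{lemswap}, so that $\ell_{j+1}=\ell^2\le2^{j/3}$. The second case occurs infinitely often, since otherwise $\ell_j$ would grow only polynomially. Take $\theta\in\bigcap_jI_j$.
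\end{proof}

Fix this $\theta$, and define $\bA$ as announced. Every positive power of $R_\theta$ belongs to $\cP_j$ for large $j$. So \eqref{eqstar} shows that $\theta/\pi$ is irrational, and hence $\bA\in\Esh$. For a word $U$ over $\{1,\ldots,N-1\}$, let $v(U)\in\bN_0^6$ count the occurrences of the six diagonal matrices. Then $|v(U)|=|U|$, and the product along $U$ is $\Delta(\langle t,v(U)\rangle)$.

\subsection{The lower bound}

\begin{lemma}\label{lemlower}
We have $h_0(\bA)\ge\log(N-1)$.
\end{lemma}

\begin{proof}
Take $\ell$ and $W$ from Proposition \ref{proangle}. Let $w$ be a word with product $W$ and $|w|\le C_1\ell$, and put $k=\lfloor\ell^2/4\rfloor$. At least $(N-1)^k/(k+1)^6$ words $U$ of length $k$ share one vector $v=v(U)$. For two such words, the product along $UwU'$ is
\[
\Delta(\tau)W\Delta(\tau)=\begin{pmatrix}e^{2\tau}W_{11}&W_{12}\\W_{21}&e^{-2\tau}W_{22}\end{pmatrix},\qquad\tau=\langle t,v\rangle\le\ell^2/2.
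\]
By \eqref{eqswap}, its entries have modulus at most $e^{3C_1\ell}$.

Concatenate the words $UwU'$ independently with equal probabilities, and average over shifts. This gives ergodic measures $\nu_\ell$ with $h(\sigma,\nu_\ell)\to\log(N-1)$ and $\lambda_1(\bA,\nu_\ell)=O(1/\ell)$. Let $X$ be an ergodic lift of $\nu_\ell$ with exponent $-2\lambda_1(\bA,\nu_\ell)$, and apply Proposition \ref{proshadow}(1) to the labeling $(\xi,x)\mapsto(\xi_0,x)$. We obtain measures in $\Mz(\bA)$ at $\bar d$-distance $O(1/\ell)$ from $\nu_\ell$. Their entropies tend to $\log(N-1)$.
\end{proof}

\subsection{The upper bound}

Let $\nu\in\Mz(\bA)$, let $\mu$ be an ergodic lift, and put $p=\nu(\xi_0=N)$. We have $p>0$, because otherwise $\lambda_1(\bA,\nu)\ge1$. Condition $\mu$ on $\xi_{-1}=N$ and write
\[
\xi=\ldots N\,U_{-1}\,N\,|\,U_0\,N\,U_1\,N\ldots,
\]
where the \emph{runs} $U_i$ are possibly empty words over $\{1,\ldots,N-1\}$. Let $z_i^+$ be the fiber coordinate at the start of $U_i$, and let $z_i^-$ be the one at its end. The signs indicate the direction in which the run is seen from that point. The process $(U_i,z_i^+,z_i^-)_i$ is stationary and ergodic. By the formulas of Kac and Abramov, $\bE|U_0|=1/p-1$, so $H(U_0)<\infty$, and
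\[
h(\sigma,\nu)/p=H(U_0\mid(U_i)_{i<0})=H(U_0\mid(U_i)_{i>0}).
\]
By Theorem \ref{thmIP}, adding $z_0^+$ to the first condition, or $z_0^-$ to the second, does not change these entropies. Hence
\begin{equation}\label{eqent}
h(\sigma,\nu)/p\le H(U_0\mid z_0^\pm)\qquad\text{for both signs.}
\end{equation}

Say that $v\in\bN_0^6$ has \emph{order $j$} if $2^{j-1}<|v|\le2^j$. For $z\in\bP^1$, let $V^\pm(z)$ be the set of vectors $v$, of any order $j\ge j_0$, such that
\[
P^{\pm1}\Delta(\pm\langle t,v\rangle)z\ \text{ is $j$-axial for some }P\in\cP_j.
\]
Each of these two sets contains at most one vector of each order. Indeed, two vectors of the same order would give a test product of the second or third form violating \eqref{eqstar}. Let $\Omega^\pm$ be the event $v(U_0)\in V^\pm(z_0^\pm)$.

\begin{claim}\label{claruns}
For $j\ge j_0$, the probability that $v(U_0)$ has order $j$ and neither $\Omega^+$ nor $\Omega^-$ occurs is at most $4/j^3$.
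\end{claim}

\begin{proof}
Call $U_i$ \emph{long} if $|U_i|>2^{j-1}$. We may assume that long runs have positive probability. A long run divides the slope of a line by at least $\exp(2^j)$, so $z_i^+$ or $z_i^-$ is $j$-axial. Give the run the sign $+$ if $z_i^+$ is $j$-axial, and the sign $-$ otherwise.

Two successive long runs $U_i,U_{i'}$ are \emph{close} if $i'-i\le j^3$. In that case $z_{i'}^+=Pz_i^-$ with $P\in\cP_j$, so by \eqref{eqstar} their signs are not $(-,+)$. Among all indices, pairs that are not close occur with frequency at most $1/j^3$. The sign changes $(+,-)$ and $(-,+)$ alternate, so pairs with signs $(+,-)$ also have frequency at most $1/j^3$.

Thus, outside a set of indices of frequency at most $4/j^3$, a long run $U_i$ is close to both neighboring long runs and has the same sign as they do. Suppose that $v(U_i)$ has order $j$. If the sign is $+$, the next long run shows that $v(U_i)\in V^+(z_i^+)$. If it is $-$, the previous one shows that $v(U_i)\in V^-(z_i^-)$. The ergodic theorem gives the claim.
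\end{proof}

Define weights
\[
g^\pm(z,v)=\begin{cases}(1+|v|)^2&\text{if }v\in V^\pm(z),\\(1+|v|)^{-2}&\text{otherwise.}\end{cases}
\]
Among the $(N-1)^n$ words of length $n$, the proportion with a given vector $v(U)$ is a multinomial probability with six parameters. These lie in $[1/7,1/5]$ for large $N$. By Stirling's formula, the proportion is at most $C_2n^{-5/2}$, where $C_2$ is an absolute constant. Therefore, for all $z$,
\[
\sum_U\frac{g^\pm(z,v(U))}{(N-1)^{|U|}}\le\sum_{n\ge0}\frac1{(1+n)^2}+C_2\sum_{j\ge1}\frac{(1+2^j)^2}{2^{5(j-1)/2}}=:C_3<\infty.
\]
Gibbs' inequality, applied to the conditional law of $U_0$ given $z_0^\pm$, now yields
\[
H(U_0\mid z_0^\pm)\le\bE|U_0|\log(N-1)+\log C_3+2\,\bE\big[(1-2\cdot\mathbf 1_{\Omega^\pm})\log(1+|U_0|)\big].
\]
Average over the two signs. The function $1-\mathbf 1_{\Omega^+}-\mathbf 1_{\Omega^-}$ is at most the indicator of the event that neither $\Omega^+$ nor $\Omega^-$ occurs. So \eqref{eqent} and Claim \ref{claruns} give
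\[
h(\sigma,\nu)/p\le(1/p-1)\log(N-1)+C_4,
\]
where
\[
C_4=\log C_3+2\log(1+2^{j_0})+8\sum_{j\ge j_0}j^{-3}\log(1+2^j)
\]
is finite and independent of $N$. If $\log(N-1)>C_4$, we conclude that
\[
h(\sigma,\nu)\le\log(N-1)-p\big(\log(N-1)-C_4\big)<\log(N-1).
\]
Together with Lemma \ref{lemlower}, this proves Theorem \ref{thmC}.\qed

\begin{thebibliography}{DGRZ25}

\bibitem[Alp81]{Alp} S.~Alpern, \emph{Return times and conjugates of an antiperiodic transformation}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[AR09]{AR} A.~Avila and T.~Roblin, \emph{Uniform exponential growth for some $\mathrm{SL}(2,\bR)$ matrix products}, J. Mod. Dyn. 3 (2009).

\bibitem[AV10]{AV} A.~Avila and M.~Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. 181 (2010).

\bibitem[BBD16]{BBD} J.~Bochi, C.~Bonatti, and L.~J.~D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. 344 (2016).

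\bibitem[BR77]{BR} R.~Burton and A.~Rothstein, \emph{Isomorphism theorems in ergodic theory}, technical report, Oregon State University, 1977.

\bibitem[Car88]{Car} D.~I.~Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. 151 (1988).

\bibitem[CM21]{CM} N.~Chandgotia and T.~Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\bZ^d$-systems via specification and beyond}, Proc. Lond. Math. Soc. 123 (2021).

\bibitem[DGR17]{DGR17} L.~J.~D\'iaz, K.~Gelfert, and M.~Rams, \emph{Nonhyperbolic step skew-products: ergodic approximation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem[DGR19]{DGR19} L.~J.~D\'iaz, K.~Gelfert, and M.~Rams, \emph{Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles}, Comm. Math. Phys. 367 (2019).

\bibitem[DGR22]{DGR22} L.~J.~D\'iaz, K.~Gelfert, and M.~Rams, \emph{Variational principle for nonhyperbolic ergodic measures: skew products and elliptic cocycles}, Comm. Math. Phys. 394 (2022).

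\bibitem[DGR23]{DGR23} L.~J.~D\'iaz, K.~Gelfert, and M.~Rams, \emph{Loosely Bernoulli zero exponent measures for elliptic matrix cocycles}, arXiv:2311.09351.

\bibitem[DGRZ25]{DGRZ} L.~J.~D\'iaz, K.~Gelfert, M.~Rams, and J.~Zhang, \emph{Full flexibility of entropies among ergodic measures for partially hyperbolic diffeomorphisms}, arXiv:2505.03079.

\bibitem[FK08]{FK} B.~Fayad and R.~Krikorian, \emph{Exponential growth of product of matrices in $\mathrm{SL}(2,\bR)$}, Nonlinearity 21 (2008).

\bibitem[Fur63]{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[Gol22]{Gol} I.~Goldsheid, \emph{Exponential growth of products of non-stationary Markov-dependent matrices}, Int. Math. Res. Not. (2022).

\bibitem[GIKN05]{GIKN} A.~Gorodetski, Yu.~Ilyashenko, V.~Kleptsyn, and M.~Nalsky, \emph{Nonremovability of zero Lyapunov exponents}, Funct. Anal. Appl. 39 (2005).

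\bibitem[Kri70]{Kri} W.~Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans. Amer. Math. Soc. 149 (1970).

\bibitem[Led86]{Led} F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, in Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem[LW77]{LW} F.~Ledrappier and P.~Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).

\bibitem[Orn74]{Orn} D.~S.~Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.

\bibitem[ORW82]{ORW} D.~S.~Ornstein, D.~J.~Rudolph, and B.~Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. 37 (1982), no.~262.

\bibitem[QS16]{QS} A.~Quas and T.~Soo, \emph{Ergodic universality of some topological dynamical systems}, Trans. Amer. Math. Soc. 368 (2016).

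\bibitem[Shi96]{Shi} P.~C.~Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, Amer. Math. Soc., 1996.

\bibitem[Vir79]{Vir} A.~D.~Virtser, \emph{On products of random matrices and operators}, Theory Probab. Appl. 24 (1979).

\end{thebibliography}

\end{document}
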